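\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmq}{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Annealed and quenched limit laws for skew products with a curve of neutral points}
\author{Claude}
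\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider intermittent interval maps whose exponent at the neutral fixed point is a positive H\"older function $\alpha$ on an expanding base. With no further assumption on $\alpha$, we prove that Birkhoff sums converge to a normal, stable or Mittag-Leffler law, with normalizations given explicitly by the harmonic mean of $n^{\alpha}$. The limit laws also hold on almost every single fibre. A random centering is needed only in the standard central limit theorem.
\end{abstract}

\section{Introduction}

An orbit that comes close to a neutral fixed point stays there for a long time, and these long visits decide which limit law the Birkhoff sums obey. The standard examples are the maps
\[
T_\alpha(x)=\begin{cases} x(1+(2x)^\alpha) & \text{if } 0\le x\le 1/2,\\ 2x-1 & \text{if } 1/2<x\le 1\end{cases}
\]
of \cite{LSV}. For a centered observable that does not vanish at $0$, the limit is normal when $\alpha\le 1/2$ and stable when $1/2<\alpha<1$ (\cite{Gou04}).

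Gou\"ezel \cite{Gou07} let the exponent vary along a curve of neutral points, by considering the skew product
\begin{equation}\label{defT}
T(\omega,x)=(F\omega,T_{\alpha(\omega)}(x))
\end{equation}
over the circle map $F\omega=4\omega$. He showed that the smallest exponent governs the limit laws. His theorem requires that $\alpha$ be $C^2$, that it reach its minimum at a single nondegenerate point, and that $\max\alpha<\min(1,\frac32\min\alpha)$.

We remove all these conditions, and we show that the limit laws already hold when $\omega$ is fixed and only $x$ is random. Such limit theorems are called \emph{quenched}, as opposed to \emph{annealed} ones, where $(\omega,x)$ is random. Write $S_nf=\sum_{k<n}f\circ T^k$.

\begin{thm*}
Let $F$ be a $C^2$ expanding circle map with absolutely continuous invariant probability $\mu$, and let $\alpha:S^1\to(0,\infty)$ be any H\"older function. Set $a=\min\alpha$ and
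\begin{equation}\label{defW}
W(t)=\left(\int t^{-\alpha(\omega)}\dd\mu(\omega)\right)^{-1}.
\end{equation}
The map $T$ has a $\sigma$-finite invariant measure $m=h\cdot(\mu\otimes\Leb)$, unique up to a factor, and $m$ is finite if and only if $a<1$. In that case, let $m$ have mass one, let $f$ be Lipschitz with $\int f\dd m=0$, and put $c=\int f(\omega,0)\dd\mu$ and $H=\frac12\int h(\omega,\frac12)\dd\mu$.
\begin{itemize}
\item If $a<1/2$, or if $a<1$ and $c=0$, then $S_nf/\sqrt n\to\cN(0,\sigma^2)$ for some $\sigma^2\ge0$.
\item If $a=1/2$ and $c\ne0$, then $S_nf\big/\bigl(n\int_1^nW(t)^2t^{-2}\dd t\bigr)^{1/2}\to\cN(0,2Hc^2)$.
\item If $1/2<a<1$ and $c\neq0$, then $S_nf/W(n)$ converges to an explicit stable law of index $1/a$.
\item If $a\ge1$, the Birkhoff sums of $m$-integrable functions obey a Darling--Kac law of index $1/a$, with an explicit normalization.
\end{itemize}
In the last three cases, the same convergence holds for almost every fixed $\omega$. In the first case, a central limit theorem holds for almost every fixed $\omega$ once $\int_0^1S_nf(\omega,x)\dd x$ is subtracted.
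\end{thm*}

Theorems \ref{main} and \ref{DK} are more precise. They cover H\"older observables, with the optimal exponent when $c=0$. They also cover other bases, among them independent exponents with an arbitrary law on a compact subset of $(0,\infty)$.

Much of the work since \cite{Gou07} concerns independent exponents. Bahsoun and Bose \cite{BB} treat finitely many values, including an infinite measure regime. Bose, Quas and Tanzi \cite{BQT} allow any law on a compact interval $[a,b]$ with $0<a<1$. They prove annealed limit laws for induced Birkhoff sums, with unspecified normalizations, when $a\ne1/2$ and $c\ne0$. They leave open the cases $a=1/2$ and $c=0$, which are settled here. Neutral circles with a constant exponent are studied in \cite{EMV}. Luzzatto and Rizwanullah \cite{LR} construct invariant measures and bound correlations for a wider class of fibre maps, and leave the limit laws as a question.

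On the quenched side, the standard central limit theorem is known: see \cite{NPT} and especially Dragi\v cevi\'c, Hafouta and Lepp\"anen \cite{DHL}. The latter reach $a<1/2$ when $\sup\alpha<1$, under weaker mixing assumptions on the base than ours. The quenched stable laws of \cite{ANT} concern unbounded observables. To our knowledge, no quenched limit law was known for H\"older observables when $a\ge1/2$ and $\alpha$ is not constant, even for two maps chosen independently.

Section \ref{sec:measure} constructs $m$. Section \ref{sec:Xn} proves an averaging principle near the neutral curve, which replaces the estimates of \cite{Gou07} and needs no information on the shape of $\alpha$. Section \ref{sec:induced} deals with the induced map. In Section \ref{sec:limit}, we cut a Birkhoff sum into long, almost independent blocks, and deduce that its centered law on a fibre hardly depends on the fibre. Section \ref{sec:infinite} treats the infinite measure case.

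\begin{rmq}
If $\mu(\alpha=a)>0$, then $W(t)\sim t^a/\mu(\alpha=a)$. If $\alpha$ has finitely many minima, the flattest of order $k$, then $W(t)\asymp t^a(\ln t)^{1/k}$. In the setting of \cite{Gou07}, with minimum at $\omega_0$, Laplace's method gives $W(t)\sim t^a\sqrt{\alpha''(\omega_0)\ln t/(2\pi)}$, and we recover the theorem of that paper. (In its November 2003 version, $\sqrt{\pi/(2\alpha'')}$ should read $\sqrt{2\pi/\alpha''}$, since the sublevel sets of $\alpha$ extend on both sides of $\omega_0$.) We do not treat exponents that are unbounded or that accumulate at $0$.
\end{rmq}

The letter $C$ denotes a positive constant that may change from line to line. Estimates containing $n^\epsilon$ or $x^{-\epsilon}$ are meant for every $\epsilon>0$. We write $O(n^{-\infty})$, or $O(x^\infty)$ when $x\to0$, for a quantity that decays faster than every power. The integral with respect to $\mu$ is denoted by $\E$.

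\section{Invariant measure}\label{sec:measure}

\subsection{The base}

Let $(\cA,\nu)$ be a standard probability space and $F$ the shift on $\Omega=\cA^{\mathbb N}$. Let $s(\omega,\omega')$ be the first index at which $\omega$ and $\omega'$ differ. A bounded measurable function $f$ on $\Omega\times[0,1]$ is \emph{H\"older} if, for some $\tau\in(0,1)$ and $\theta\in(0,1]$,
\[
|f(\omega,x)-f(\omega',x')|\le C\bigl(\tau^{s(\omega,\omega')}+|x-x'|^\theta\bigr).
\]
This applies in particular to functions of $\omega$ alone. We fix an $F$-invariant probability $\mu$ whose transfer operator has the form
\[
\hat Fv(\omega)=\int_\cA J(\xi\omega)\,v(\xi\omega)\dd\nu(\xi),\qquad \ln J\text{ H\"older},\quad \hat F1=1 .
\]
After the usual coding, this includes every expanding circle map with the equilibrium state of any H\"older potential. The choice $J=1$ gives independent coordinates.

Let $\alpha$ be a H\"older function on $\Omega$ with $a:=\operatorname{ess\,inf}\alpha>0$. Replacing $\alpha$ by $\max(\alpha,a)$, we may assume that $a\le\alpha\le b$ everywhere, for some $b<\infty$. Define $T$ and $W$ by \eqref{defT} and \eqref{defW}, and set $\lambda=\mu\otimes\Leb$. We take $\tau$ and $\theta$ suitable for $\ln J$, $\alpha$ and the observable under study. We write $\norm{\cdot}$ for the Lipschitz norm (supremum included), which on $\Omega$ refers to the distance $\tau^s$.

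Two standard properties of the base are proved in Appendix \ref{app}.
\begin{itemize}
\item[(B1)] If $\E v=0$ and $q<\infty$, then $\bigl\|\max_{k\le n}|\sum_{j<k}v\circ F^j|\bigr\|_{L^q(\mu)}\le C_q\sqrt n\norm v$.
\item[(B2)] The conditional law of $(\omega_0,\dots,\omega_{k-1})$ given $F^{k+\ell}\omega$ is within $Ce^{-\ell/C}$ of its unconditional law, in total variation.
\end{itemize}

\subsection{Preliminary estimates}

Write $T^k(\omega,x)=(F^k\omega,T^k_\omega x)$, $x_k=T_\omega^kx$ and $\alpha_k=\alpha(F^k\omega)$. The $k$-th letter of the \emph{itinerary} of $(\omega,x)$ is $0$ if $x_k\le1/2$, and $1$ otherwise. For fixed $\omega$, a word $w\in\{0,1\}^n$ determines an interval of initial points, called an $n$-\emph{cylinder}, and an inverse branch $g_{\omega,w}$ of $T^n_\omega$, defined on $[0,1]$. This branch is increasing and concave, and $g_{\omega,w}'\le2^{-j}$ if $w$ contains $j$ ones. Hence the transfer operator
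\[
\cL_\omega^n\rho=\sum_{w\in\{0,1\}^n} g'_{\omega,w}\cdot\rho\circ g_{\omega,w}
\]
preserves nonnegative nonincreasing functions, as in \cite{LSV}. In particular,
\begin{equation}\label{two}
\cL^n_\omega1\le2\quad\text{on }(1/2,1].
\end{equation}

Let $[0,X_n(\omega)]$ be the cylinder of the word $0^n$. On $[0,1/2]$ we have $T_b\le T_{\alpha_k}\le T_a$, and for a constant exponent $\alpha$ one has $X_n\asymp n^{-1/\alpha}$. Therefore
\begin{equation}\label{crude}
C^{-1}n^{-1/a}\le X_n(\omega)\le Cn^{-1/b},
\end{equation}
and an orbit starting at $x>0$ enters $(1/2,1]$ within $Cx^{-b}$ steps. A long word contains many ones or a long run of zeros, so the lengths of the $n$-cylinders tend to $0$ uniformly.

\subsection{Distortion bounds}

We estimate distortion in logarithmic coordinates. For $\omega=\omega'$, the next lemma is due to Bose, Quas and Tanzi \cite[Section 3]{BQT}.

\begin{lem}\label{distortion}
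Let $x,x'>0$, and assume that the itineraries of $(\omega,x)$ and $(\omega',x')$ have the same first $n$ letters and that $s(\omega,\omega')\ge n+s$. Put $\delta_k=|\ln x_k-\ln x'_k|$. Then
\[
\max_{k\le n}\delta_k\le\delta_n+C\tau^s,\qquad
\left|\ln\frac{(T^n_\omega)'(x)}{(T^n_{\omega'})'(x')}\right|\le(1+b)\delta_n+C\tau^s .
\]
If the first letter is $1$, then also $\delta_0\le\delta_1/2$.
\end{lem}

\begin{proof}
In the coordinate $z=\ln(2x)\le0$, the left branch is $G_\alpha(z)=z+\ln(1+e^{\alpha z})$, and $\ln T'_\alpha(x)$ equals $D_\alpha(z)=\ln(1+(1+\alpha)e^{\alpha z})$. Differentiation gives $0\le D_\alpha'\le(1+b)(G'_\alpha-1)$. The derivatives of $G_\alpha$ and $D_\alpha$ with respect to $\alpha$ are bounded, because $|z|e^{az}$ is. Thus, if the $k$-th letter is $0$,
\[
|\ln T'_{\alpha_k}(x_k)-\ln T'_{\alpha'_k}(x'_k)|\le(1+b)(\delta_{k+1}-\delta_k)+C\tau^{n+s-k}.
\]
If it is $1$, the left side vanishes and $\delta_{k+1}\ge2\delta_k$, so the inequality still holds. Summing from $k$ to $n-1$ gives the first estimate, and summing from $0$ to $n-1$ gives the second.
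\end{proof}

\subsection{Construction of the invariant measure}

Let $Y=\Omega\times(1/2,1]$, let $\phi$ be the first return time to $Y$, and let $T_Y=T^\phi$. On $Y$,
\begin{equation}\label{phiX}
\phi(\omega,x)>n\iff 2x-1\le X_n(F\omega).
\end{equation}
The inverse branches of $T_Y$ are indexed by the pairs $\iota=(n,\xi)$ with $n\ge1$ and $\xi\in\cA^n$:
\[
U_\iota(\omega,x)=\bigl(\xi\omega,\,g_{\xi\omega,10^{n-1}}(x)\bigr).
\]
Write $\phi(\iota)=n$, and let ${\rm d}\iota$ be the sum of the measures $\nu^{\otimes n}$. The transfer operator of $T_Y$ for $\lambda$ is $\cP v=\int J_\iota\cdot v\circ U_\iota\dd\iota$, where
$J_\iota(\omega,x)=g'_{\xi\omega,10^{n-1}}(x)\prod_{k<n}J(F^k(\xi\omega))$.

Give $Y$ the distance $C_0\tau^{\theta s(\omega,\omega')}+|\ln x-\ln x'|^\theta$. If $C_0$ is large, Lemma \ref{distortion} shows that the $U_\iota$ are uniform contractions. It also shows that the functions $\ln J_\iota$ are uniformly Lipschitz, and so are the functions $f\circ T^k\circ U_\iota$ for $f$ H\"older and $k<\phi(\iota)$.

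\begin{thm}\label{acim}
The map $T$ is conservative and ergodic for $\lambda$. It has a $\sigma$-finite invariant measure $m=h\lambda$ equivalent to $\lambda$, unique up to a factor. The function $\ln h$ is bounded and Lipschitz on $Y$.
\end{thm}

\begin{proof}
Lemma \ref{gap} applies to $\cP$. It gives an invariant density $h$ for $T_Y$ with the stated regularity. It also shows that $T_Y$ is mixing, since Lipschitz functions are dense in $L^1$. Every orbit with $x>0$ visits $Y$ infinitely often. By the usual facts on inducing (\cite[Section 1.5]{Aar}), $T$ is conservative and ergodic, the measure $m=\sum_{n\ge0}T^n_*(h\lambda|_{Y\cap\{\phi>n\}})$ is invariant, and it is unique up to a factor. Finally $m\ge T_*(m|_Y)\ge\lambda/C$.
\end{proof}

Put $m_Y=m|_Y/m(Y)$ and
\[
H=\frac12\int h(\omega,\tfrac12)\dd\mu(\omega)>0,
\]
where $h(\omega,\frac12)$ is the limit from the right. The transfer operator of $T_Y$ for $m_Y$ is $Pv=h^{-1}\cP(hv)=\int p_\iota\cdot v\circ U_\iota\dd\iota$. The functions $\ln p_\iota$ are uniformly Lipschitz, and Lemma \ref{gap} gives
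\begin{equation}\label{Pgap}
\Bigl\|P^nv-\int v\dd m_Y\Bigr\|\le Ce^{-n/C}\norm v .
\end{equation}

\section{Asymptotic behavior near the neutral curve}\label{sec:Xn}

The quantity $tW'(t)/W(t)$ is the mean of $\alpha$ for the probability $W(t)t^{-\alpha}\mu$. It lies in $[a,b]$. It tends to $a$ as $t\to\infty$, because this probability gives mass at most $t^{-\delta}/\mu(\alpha\le a+\delta)$ to $\{\alpha>a+2\delta\}$. Hence $W$ is regularly varying of index $a$, whatever $\alpha$ is. Moreover, $t^{-a}W(t)$ is nondecreasing, and $t^a\le W(t)\le t^b$ for $t\ge1$. We refer to \cite{BGT} for Karamata's theorems on regular variation.

Fix $0\le\gamma<a$ and put $\beta=a-\gamma$. Let $Q_\gamma(\omega,x)$ be the sum of the $x_k^\gamma$ over the times $k\ge0$ before the first visit to $(1/2,1]$. Set
\[
\Phi_\gamma(x)=\beta^{-1}x^\gamma\,W\!\left(\frac1{2x}\right).
\]
This function is decreasing, and regularly varying of index $-\beta$ at $0$.

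\begin{thm}\label{averaging}
For every $\delta>0$, we have $\mu\{\omega:|Q_\gamma(\omega,x)/\Phi_\gamma(x)-1|>\delta\}=O(x^\infty)$ as $x\to0$.
\end{thm}

\begin{proof}
By Karamata's theorem, $\Phi_\gamma(x)\sim\Psi(x):=\int_x^{1/2}y^{\gamma-1}W(\frac1{2y})\dd y$. Choose $\eta>0$ with $3\eta b/a<\beta$, and set $K=\lceil x^{-\eta}\rceil$ and $x_*=x^{3\eta/a}$.

For $x\le y\le1/2$, the function $v_y=(2y)^{\alpha}W(\frac1{2y})$ on $\Omega$ has mean $1$, and
\[
\norm{v_y}\le C|\ln x|\,(2x)^aW(\tfrac1{2x})=x^{-o(1)}.
\]
Apply (B1) with $q$ large, then Markov's inequality and a union bound. Outside a set of measure $O(x^\infty)$, we get
\begin{equation}\label{window}
\Bigl|\frac1K\sum_{i=k}^{k+K-1}v_y(F^i\omega)-1\Bigr|\le K^{-1/4}
\end{equation}
for all $k\le x^{-b-1}$ and all $y\le1/2$ of the form $x(1+1/K)^j$ with $j\ge0$. Since $|\ln v_y-\ln v_{y'}|\le b|\ln y-\ln y'|$, the left side of \eqref{window} is then $o(1)$ uniformly over all $y\in[x,1/2]$.

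Fix $\omega$ outside the exceptional set, and suppose that $x_k\le x_*$. Then $k\le Cx^{-b}$. By induction, for $k\le i\le k+K$,
\[
1\le x_i/x_k\le(1+(4x_*)^a)^{i-k}=1+O(x^{2\eta}).
\]
Using \eqref{window} with $y=x_k$, we obtain
\[
\ln\frac{x_{k+K}}{x_k}=\sum_{i=k}^{k+K-1}\ln\bigl(1+(2x_i)^{\alpha_i}\bigr)=(1+o(1))\frac{K}{W(1/(2x_k))}.
\]
Consequently, uniformly in $k$ and $\omega$,
\[
\Psi(x_k)-\Psi(x_{k+K})=(1+o(1))Kx_k^\gamma=(1+o(1))\sum_{i=k}^{k+K-1}x_i^\gamma .
\]
Add these relations for $k=0,K,2K,\dots$, as long as $x_k\le x_*$. The parts of $Q_\gamma(\omega,x)$ and $\Psi(x)$ that remain are $O(x_*^{-b})=o(x^{-\beta})$. As $\Psi(x)\ge x^{-\beta}/C$, this gives $Q_\gamma(\omega,x)=(1+o(1))\Psi(x)$.
\end{proof}

For $n\ge1$, define $u_n$ by $\Phi_0(u_n)=n$, that is,
\begin{equation}\label{defu}
\int(2u_n)^{\alpha}\dd\mu=\frac1{an}.
\end{equation}
This sequence is regularly varying of index $-1/a$, and $u_n\ge n^{-1/a}/C$. On $Y$, set
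\[
\Sigma_\gamma(\omega,x)=\sum_{k<\phi(\omega,x)}x_k^\gamma=x^\gamma+Q_\gamma(F\omega,2x-1).
\]
Thus $\Sigma_\gamma\le\Sigma_0=\phi$.

\begin{cor}\label{tails}
Let $\delta>0$ and $q<\infty$. Then:
\begin{enumerate}
\item $\mu\{|X_n/u_n-1|>\delta\}=O(n^{-\infty})$.
\item $\norm{Q_\gamma(\cdot,x)}_{L^q(\mu)}=O(x^{-\beta-\epsilon})$ for $0<x\le1$.
\item $m(\Sigma_\gamma>\Phi_\gamma(z))\sim Hz$ as $z\to0$.
\item $m(\phi>n)\sim Hu_n$, and $m$ is finite if and only if $a<1$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $X_n(\omega)\ge x$ if and only if $Q_0(\omega,x)\ge n$. Theorem \ref{averaging} at $x=(1\pm\delta)u_n$ therefore gives the first assertion. The second follows from the theorem and the bound $Q_\gamma\le Cx^{-b}$.

By the same bound, $\Sigma_\gamma>\Phi_\gamma(z)$ forces $x_1=2x-1\le Cz^{\beta/b}$. In this region, the theorem and Fubini show that $|\Sigma_\gamma/\Phi_\gamma(x_1)-1|\le\delta$ outside a set of measure $O(z^\infty)$. Up to such a set, the event $\{\Sigma_\gamma>\Phi_\gamma(z)\}$ therefore lies between the events $\{x_1<(1\pm\delta')z\}$, where $\delta'\to0$ with $\delta$. Since $m(Y\cap\{x_1<z\})\sim Hz$, the third assertion follows. The fourth is the case $\gamma=0$, because the mass of $m$ is $\sum_nm(\phi>n)$.
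\end{proof}

\section{Limit theorems for the induced map}\label{sec:induced}

In Sections \ref{sec:induced} and \ref{sec:limit}, we assume that $a<1$ and that $m$ is a probability. We keep $0\le\gamma<a$ and $\beta=a-\gamma$, and we set
\[
\bar\beta=\max(\beta,1/2)<1,\qquad\Sigma=\Sigma_\gamma,\qquad S^Y_jv=\sum_{i<j}v\circ T_Y^i .
\]
Call $v:Y\to\mathbb R$ \emph{admissible} if $\int v\dd m_Y=0$, $|v|\le C\Sigma$, and $\norm{v\circ U_\iota}\le C\phi(\iota)$ for all $\iota$. If $f_0$ is H\"older, with $\int f_0\dd m=0$ and $|f_0(\omega,x)|\le Cx^\gamma$, then its induced function $\sum_{k<\phi}f_0\circ T^k$ is admissible. The function $\phi-1/m(Y)$ is admissible for $\gamma=0$.

We separate the long excursions, which start in $Y_n=\{\phi>n^a\}\subset Y$, from the others.

\begin{lem}\label{maximal}
Let $v$ be admissible, and put
\[
D_n=\max_{j\le n}\Bigl(|S_j^Y(v1_{Y\setminus Y_n})|+(\Sigma1_{Y\setminus Y_n})\circ T_Y^j\Bigr).
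\]
For every $q<\infty$, with norms taken in $L^q(m_Y)$,
\[
\int_{Y_n}\Sigma\dd m_Y=O(n^{\beta-1+\epsilon}),\qquad\norm{S^Y_n1_{Y_n}}_q=O(n^\epsilon),\qquad\norm{D_n}_q=O(n^{\bar\beta+\epsilon}).
\]
\end{lem}

\begin{proof}
By Corollary \ref{tails}, $m(Y_n)=n^{-1+o(1)}$, and $\Sigma\in L^r$ for all $r<1/\beta$. H\"older's inequality gives the first estimate.

Each of $p_\iota$ and $\Sigma\circ U_\iota$ varies over $Y$ by a bounded factor, by Lemma \ref{distortion}. Hence, for $r\ge0$ and any set of integers $I$,
\begin{equation}\label{harnack}
\sup P(\Sigma^r1_{\phi\in I})\le C_r\int\Sigma^r1_{\phi\in I}\dd m_Y .
\end{equation}
In particular $P1_{Y_n}\le Cm(Y_n)$. An intersection of sets $T_Y^{-j}Y_n$ over $k$ distinct values of $j$ thus has measure at most $(Cm(Y_n))^k$. Expanding the integer powers of $S^Y_n1_{Y_n}$ gives the second estimate.

On $Y\setminus Y_n$ we have $2x-1\ge1/(Cn)$, by \eqref{phiX} and \eqref{crude}. Corollary \ref{tails} then yields, for $q\ge2$,
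\begin{equation}\label{truncated}
n^{1/q}\norm{\Sigma1_{Y\setminus Y_n}}_q\le C\Bigl(n\int_{1/(Cn)}^1x^{-q(\beta+\epsilon)}\dd x\Bigr)^{1/q}=O(n^{\bar\beta+2\epsilon}).
\end{equation}
This bounds the second term in $D_n$. For the first, let $\bar v$ be $v1_{Y\setminus Y_n}$ minus its mean. This mean is $O(n^{\beta-1+\epsilon})$, so it suffices to bound the sums of $\bar v$. Admissibility gives $\norm{P\bar v}\le C\int\phi\dd m_Y$. By \eqref{Pgap}, $\zeta=\sum_{k\ge1}P^k\bar v$ is bounded uniformly in $n$. The function $w=\bar v+\zeta-\zeta\circ T_Y$ satisfies $Pw=0$ and $|w|\le C(1+\Sigma1_{Y\setminus Y_n})$. We conclude by applying the martingale inequality \eqref{rosenthal} to $w$, together with \eqref{harnack} and \eqref{truncated}.
\end{proof}

The first and third estimates of the lemma imply
\begin{equation}\label{L1max}
\Bigl\|\max_{j\le n}\bigl(|S^Y_jv|+\Sigma\circ T_Y^j\bigr)\Bigr\|_{L^1(m_Y)}=O(n^{\bar\beta+\epsilon}).
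\end{equation}

We say that a convergence in distribution is \emph{annealed} if it holds for every probability absolutely continuous with respect to $\lambda$. Since $T$ is ergodic, Eagleson's theorem (\cite{Eag,Zwe}) applies: if $B_n\to\infty$ and $S_nf/B_n$ converges in distribution for one such probability, it converges to the same limit for all of them.

The next proposition combines the spectral method of \cite{AD} with the lifting argument of \cite{MT,Gou07}. We give the proof because $T_Y$ may have uncountably many branches.

\begin{prop}\label{iid}
Assume $\beta\ge1/2$. Let $f_0$ be H\"older, with $\int f_0\dd m=0$ and $|f_0|\le Cx^\gamma$, and let $v$ be its induced function, seen as a random variable on $(Y,m_Y)$. Let $B_n\ge n^\beta$ for large $n$, with $B_n^2/n\to\infty$. Suppose that the sum of $\lfloor nm(Y)\rfloor$ independent copies of $v$, divided by $B_n$, converges in distribution to $Z$. Then $S_nf_0/B_n\to Z$ in the annealed sense.
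\end{prop}

\begin{proof}
Let $P_tw=P(e^{itv}w)$. As $v$ is admissible and $\phi$ is integrable, $P_t-P$ has norm $O(|t|)$ on Lipschitz functions. By \eqref{Pgap} and perturbation theory, for small $t$ the operator $P_t$ has a leading eigenvalue $\Lambda_t$, with an eigenfunction $w_t$ of mean $1$ satisfying $\norm{w_t-1}=O(|t|)$. Moreover
\[
\int e^{itS^Y_kv}\dd m_Y=\Lambda_t^k(1+O(|t|))+O(e^{-k/C}).
\]
Integrating $P_tw_t=\Lambda_tw_t$ gives
\[
\Lambda_t=\int e^{itv}\dd m_Y+\int(e^{itv}-1)(w_t-1)\dd m_Y=\int e^{itv}\dd m_Y+O(t^2).
\]
Since $n/B_n^2\to0$, it follows that $S^Y_{\lfloor nm(Y)\rfloor}v/B_n\to Z$ on $(Y,m_Y)$.

Let $j_n\le n$ be the largest $j$ with $S^Y_j\phi\le n$, and fix $\eta>0$ with $\max(a,1/2)<1-\eta$. By \eqref{L1max} for $\phi-1/m(Y)$, we have $|j_n-nm(Y)|\le n^{1-\eta}$ with probability tending to $1$. Also, $|S_nf_0-S^Y_{j_n}v|\le C\,\Sigma\circ T_Y^{j_n}$. Apply \eqref{L1max} to $v$ on the window $|j-nm(Y)|\le n^{1-\eta}$, using stationarity. We get
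\[
S_nf_0-S^Y_{\lfloor nm(Y)\rfloor}v=O(n^{(1-\eta)\beta+\epsilon})=o(B_n)
\]
in probability. Eagleson's theorem concludes the proof.
\end{proof}

\section{Limit theorems}\label{sec:limit}

We say that a convergence in distribution is \emph{quenched} if, for $\mu$-almost every $\omega$, it holds for every absolutely continuous law of $x$. Quenched convergence implies annealed convergence, by dominated convergence.

Let $f$ be H\"older with $\int f\dd m=0$. Set
\[
\chi(\omega)=f(\omega,0)-\E f(\cdot,0),\qquad f_0=f-\chi,\qquad M_n(\omega)=\int_0^1S_nf(\omega,x)\dd x .
\]
The projection of $m$ to $\Omega$ is invariant and absolutely continuous, hence equal to $\mu$. So $\int f_0\dd m=0$. Finally, put $R(t)=t^{-\gamma}W(t)$.

\begin{thm}\label{main}
Let $0\le\gamma<a<1$ and $\beta=a-\gamma$.
\begin{enumerate}
\item Suppose $\beta<1/2$ and $|f_0(\omega,x)|\le Cx^\gamma$. There are $\sigma_1^2,\sigma_2^2\ge0$ such that
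\[
\frac{S_nf-M_n}{\sqrt n}\to\cN(0,\sigma_1^2)\ \text{ (quenched)},\qquad
\frac{S_nf}{\sqrt n}\to\cN(0,\sigma_1^2+\sigma_2^2)\ \text{ (annealed)},
\]
and $M_n/\sqrt n\to\cN(0,\sigma_2^2)$ under $\mu$.
\end{enumerate}
Suppose instead that $f_0(\omega,x)\sim cx^\gamma$ as $x\to0$, uniformly in $\omega$, with $c\ne0$. Put $\kappa=2^{-a}|c|/\beta$.
\begin{enumerate}\setcounter{enumi}{1}
\item If $\beta=1/2$, let $B_n^2=n\int_1^nR(t)^2t^{-2}\dd t$. Then $S_nf/B_n\to\cN(0,H\kappa^2)$, quenched and annealed.
\item If $\beta>1/2$, let $B_n=R(n)$ and $p=1/\beta$. Then $S_nf/B_n$ converges, quenched and annealed, to the stable law with characteristic function
\[
\exp\Bigl(-H\kappa^p\,\Gamma(1-p)\cos\bigl(\tfrac{\pi p}2\bigr)\,|t|^p\bigl(1-i\sgn(ct)\tan\tfrac{\pi p}2\bigr)\Bigr).
\]
\end{enumerate}
\end{thm}

We always have $f_0(\omega,x)\to\E f(\cdot,0)$ uniformly as $x\to0$. The choice $\gamma=0$ thus covers every H\"older $f$ when $a<1/2$ or $\E f(\cdot,0)\ne0$.

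If $a\ge1/2$ and $\E f(\cdot,0)=0$, the first case applies as soon as $|f(\omega,x)-f(\omega,0)|\le Cx^\gamma$ for some $\gamma>a-1/2$. This includes all Lipschitz functions. The corresponding condition in \cite{Gou07} is $\gamma>\frac{\max\alpha}{a}(a-1/2)$. Our threshold is optimal for every $\alpha$. Indeed, for $\gamma\le a-1/2$, the last two cases apply to $f=x^\gamma-C_1x$, with $C_1$ chosen so that $\int f\dd m=0$, and they show that $S_nf/\sqrt n$ is not tight. Observables depending only on $\omega$ show that the centering in the first case cannot be dropped.

In the first case we set $B_n=\sqrt n$. Since $R(t)\ge t^\beta$, we have $B_n\ge n^{\bar\beta}$ for large $n$ in all cases, and $B_n^2\ge n\ln n$ in the second. In all cases $|f_0|\le Cx^\gamma$. Let $v$ be the induced function of $f_0$.

\subsection{Annealed convergence in the last two cases}\label{annealed}

For each $\delta>0$, an excursion spends a bounded time in $\{x\ge\delta\}$. Hence, for each $\epsilon>0$, we have $|v-c\Sigma|\le\epsilon\Sigma+C_\epsilon$. In particular $v/c$ is bounded below. Since $|c|\Phi_\gamma(1/t)\sim\kappa R(t)$, Corollary \ref{tails} gives
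\begin{equation}\label{tailv}
m(|v|>\kappa R(t))\sim H/t\qquad(t\to\infty).
\end{equation}

If $\beta>1/2$, this means that $n\,m(|v|>yB_n)\to H\kappa^py^{-p}$ for all $y>0$.

If $\beta=1/2$, Karamata's theorem gives $R(n)=o(B_n)$. So $n\,m(|v|>yB_n)\to0$ for all $y>0$. Since $tR'(t)/R(t)\to1/2$, an integration by parts in \eqref{tailv} gives
\[
n\int_{|v|\le\kappa R(n)}v^2\dd m\sim H\kappa^2B_n^2,\qquad n\int_{|v|>\kappa R(n)}|v|\dd m=O(R(n))=o(B_n).
\]
By the second estimate, the first remains true with $v$ truncated at $B_n$.

In both cases, the classical criteria (\cite[Chapter XVII]{Fel}) show that the independent sums in Proposition \ref{iid} converge to the law announced in Theorem \ref{main}. As $S_n\chi/B_n\to0$ in probability by (B1), the annealed convergence follows.

\subsection{Moments on a fibre}

We borrow a notation from random matrix theory. For functions $A_n$ on $\Omega$ and numbers $a_n>0$, write $A_n\prec a_n$, or $A_n=O_\prec(a_n)$, if
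\[
\mu(|A_n|>n^\epsilon a_n)=O(n^{-\infty})\quad\text{for every }\epsilon>0,
\]
uniformly in any further parameters. Such bounds are preserved by composition with $F^k$, and by taking the maximum of polynomially many functions. They follow from the moment bounds $\norm{A_n}_{L^q(\mu)}=O(n^\epsilon a_n)$ for all $q$. Conversely, they imply these moment bounds when $|A_n|/a_n\le n^C$.

\begin{lem}\label{moments}
If $1\le r<1/\beta$, then $\bigl\|\max_{k\le n}|S_kf(\omega,\cdot)|\bigr\|_{L^r(0,1)}\prec n^{\bar\beta}$.
\end{lem}

\begin{proof}
By (B1), we may replace $f$ by $f_0$. The right branch sends the uniform law on $(1/2,1]$ to the uniform law on $(0,1]$, so it suffices to bound the norm in $L^r(1/2,1)$. Fix $r<r'<1/\beta$. Splitting the orbit of a point of $Y$ into excursions gives
\[
\max_{k\le n}|S_kf_0|\le CD_n+C\,(S_n^Y1_{Y_n})\cdot\Bigl(\sum_{k<n}(\Sigma^{r'}1_{Y_n})\circ T^k\Bigr)^{1/r'} .
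\]
Recall that $h$ is bounded below on $Y$. By Lemma \ref{maximal} and Jensen's inequality, every fibre norm $L^q(1/2,1)$ of $D_n$ is $\prec n^{\bar\beta}$, and every such norm of $S^Y_n1_{Y_n}$ is $\prec1$. By H\"older's inequality, it remains to show that the last factor has $L^{r'}(1/2,1)$ norm $\prec n^\beta$. By \eqref{two} and \eqref{phiX},
\[
\int_{1/2}^1(\Sigma^{r'}1_{Y_n})(T^k(\omega,x))\dd x\le I_n(F^{k+1}\omega),
\]
where
\[
I_n(\omega)=\int_0^{X_{\lfloor n^a\rfloor}(\omega)}(1+Q_\gamma(\omega,x))^{r'}\dd x .
\]
Outside a set of measure $O(n^{-\infty})$, the upper limit of this integral is at most $n^{-1+\epsilon}$. Minkowski's inequality and the second part of Corollary \ref{tails} then give $I_n\prec n^{r'\beta-1}$. Summing over $k<n$ ends the proof.
\end{proof}

\subsection{Loss of memory}

Put $\ell=\lfloor n^{1/4}\rfloor$. Any polynomial rate of memory loss will be enough for us. We obtain one from the monotonicity of densities, in the spirit of \cite{LSV,AHNTV}.

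\begin{lem}\label{memory}
There is $\eta_0\in(0,1/4]$ with the following properties, uniformly in $k\le n$.
\begin{enumerate}
\item Taking the supremum over the functions $\Theta$ that are constant on $k$-cylinders and satisfy $|\Theta|\le1$,
\[
\sup_\Theta\Bigl\|\cL_\omega^{k+\ell}\Theta-\Bigl(\int_0^1\Theta\Bigr)\cL^\ell_{F^k\omega}1\Bigr\|_{L^1(0,1)}\prec n^{-\eta_0}.
\]
\item If $k\ge\ell$, the $k$-cylinders on which $S_{k-\ell}f(\omega,\cdot)$ oscillates by more than $1$ have total length $\prec n^{-\eta_0}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $d=\lfloor n^\delta\rfloor$, where $\delta(1+(1+b)/a)=1/8$. Put
\[
e_n(\omega)=\sum_{j=d}^{3n}\max_{i\le2n}X_j(F^i\omega).
\]
By Corollary \ref{tails}, $e_n\prec d^{1-1/a}$. Thus $e_n\prec n^{-\eta_0}$ for some $\eta_0\in(0,1/4]$.

Suppose that the orbit is uniformly distributed on $[0,1]$ at some time $t_0$. We claim that, for $t_0\le t\le2n$,
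\begin{equation}\label{tight}
\operatorname{Prob}\bigl(x_t\le X_d(F^t\omega)\bigr)\le e_n(\omega).
\end{equation}
This event says that the letters at times $t,\dots,t+d-1$ are zeros. Let $i\in[t_0,t]$ be the time at which this run of zeros begins. Each value of $i$ has probability at most $X_{t+d-i}(F^i\omega)$. This is clear for $i=t_0$, and for $i>t_0$ it follows from \eqref{two} at time $i-1$. Summing over $i$ proves \eqref{tight}.

For the first assertion, we may assume $0\le\Theta\le1$ by linearity. At time $k$, consider $\rho=\cL^k_\omega\Theta$ and $\rho'=\int\Theta$. They are nonnegative and nonincreasing, and they have the same mass. They are dominated by the images of Lebesgue measure started at times $0$ and $k$ respectively.

Take any pair with these properties at a time $t\le2n$, with common mass $z\ge2e_n$. By \eqref{tight}, each function has mass at least $z/2$ on $[X_d,1]$, where $X_d=X_d(F^t\omega)$. By monotonicity, each is at least $z/2$ on $[0,X_d]$. On the left branch, Bernoulli's inequality gives $T'_\alpha(x)\le(T_\alpha(x)/x)^{1+b}$. Therefore
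\[
\min g'_{F^t\omega,0^d}=g'_{F^t\omega,0^d}(1)\ge X_d^{1+b}\ge d^{-(1+b)/a}/C .
\]
After $d$ steps, both functions are thus at least $zd^{-(1+b)/a}/C$ on $[0,1]$. Subtract this constant from both. Their difference is unchanged, and all the properties above are preserved.

We can repeat this $\lfloor\ell/d\rfloor$ times, unless the mass falls below $2e_n$ earlier. At time $k+\ell$, the remaining mass is at most $2e_n+\exp(-n^{1/8}/C)$. This proves the first assertion.

For the second, consider $\lceil\ln^2n\rceil$ consecutive windows of length $d$, starting at time $k-\ell$. For large $n$ they end before time $k$. By \eqref{tight}, the cylinders for which some window contains only zeros have total length at most $\lceil\ln^2n\rceil e_n$. On any other cylinder, each $x_i$ with $i\le k-\ell$ varies by at most $2^{-\ln^2n}$. There $S_{k-\ell}f$ oscillates by $O(n^{-\infty})$.
\end{proof}

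Let $V_k(\omega)$ be the variance of $S_kf(\omega,\cdot)$ for Lebesgue measure, and set
\[
\psi_k(\omega,u)=\int_0^1e^{iuS_kf(\omega,x)}\dd x,\qquad\tilde\psi_k(\omega,u)=e^{-iuM_k(\omega)}\psi_k(\omega,u).
\]

\begin{lem}\label{split}
There is $\eta_1\in(0,\eta_0]$ such that, uniformly for $k,k'\le n$ and $u=O(n^{-1/2})$,
\begin{align}
\psi_{k+k'}(\omega,u)-\psi_k(\omega,u)\,\psi_{k'}(F^k\omega,u)&\prec n^{-\eta_0},\label{splitpsi}\\
M_{k+k'}-M_k-M_{k'}\circ F^k&\prec n^{\bar\beta-\eta_1},\label{splitM}\\
V_{k+k'}-V_k-V_{k'}\circ F^k&\prec n^{1-\eta_1}\qquad\text{if }\beta<1/2.\label{splitV}
\end{align}
\end{lem}

\begin{proof}
Set $S_jf=0$ for $j\le0$. By the second part of Lemma \ref{memory}, $e^{iuS_{k-\ell}f(\omega,\cdot)}$ is within $O_\prec(n^{-\eta_0})$, in $L^1(0,1)$, of a function $\Theta$ as in the first part. Let $G=e^{iuS_{k'-\ell}f(F^{k+\ell}\omega,\cdot)}$. Removing $2\ell$ terms from a Birkhoff sum changes its characteristic function by $O(\ell|u|)=O(n^{-1/4})$. Hence, up to errors $O_\prec(n^{-\eta_0})$,
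\[
\psi_{k+k'}(\omega,u)=\int G\,\cL^{k+\ell}_\omega\Theta,\qquad\psi_k(\omega,u)=\int\Theta,\qquad\psi_{k'}(F^k\omega,u)=\int G\,\cL^\ell_{F^k\omega}1 .
\]
The first part of Lemma \ref{memory} now gives \eqref{splitpsi}.

The product in \eqref{splitpsi} is the characteristic function of a sum of two independent variables. For any variable $S$ with characteristic function $\psi$, mean $M$ and variance $V$,
\begin{align*}
\psi(u)&=1+iuM+O(|u|^r\norm S_r^r)&&(1<r\le2),\\
|\psi(u)|^2&=1-u^2V+O(|u|^r\norm S_r^r)&&(2<r\le3).
\end{align*}
Apply these expansions to both terms of \eqref{splitpsi}, with $r<1/\beta$ and $u=n^{-\bar\beta-\eta_0/r}$. By Lemma \ref{moments}, the remainders are $\prec n^{-\eta_0}$. So the means differ by $O_\prec(n^{\bar\beta-\eta_0(1-1/r)})$. If $\beta<1/2$, we may also take $r>2$, and the variances differ by $O_\prec(n^{1-\eta_0(1-2/r)})$.
\end{proof}

\begin{lem}\label{local}
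If $k\le n$, $|u|\le1$ and $s(\omega,\omega')\ge k+\ell$, then
\[
|M_k(\omega)-M_k(\omega')|+|\tilde\psi_k(\omega,u)-\tilde\psi_k(\omega',u)|\le Cn\tau^{\theta\ell}.
\]
\end{lem}

\begin{proof}
In the integrals defining $M_k$ and $\psi_k$, substitute $x=g_{\omega,w}(y)$ on each $k$-cylinder, and do the same for $\omega'$. For given $w$ and $y$, Lemma \ref{distortion} applies with $\delta_k=0$. The two Jacobians have ratio $1+O(\tau^\ell)$, and the two Birkhoff sums differ by $O(n\tau^{\theta\ell})$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We use Bernstein's method of blocks. Put
\[
\eta=\eta_1/3,\qquad L=\lfloor n^{1-\eta}\rfloor,\qquad K=L-2\ell,\qquad N=\lfloor n/L\rfloor\sim n^\eta .
\]
Fix $t\in\mathbb R$ and let $u=t/B_n$, so that $|u|L^{\bar\beta}=O(N^{-\bar\beta})$.

Apply Lemma \ref{split} at most $N$ times, shorten each block from $L$ to $K$ terms, and bound the last incomplete block by Lemma \ref{moments}. Since $N(n^{\bar\beta-\eta_1}+\ell)=O(L^{\bar\beta})$ and $Nn^{-\eta_0}=O(N^{-1/2})$, we obtain
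\begin{align}
M_k&=\sum_{j<\lfloor k/L\rfloor}M_K\circ F^{jL}+O_\prec(L^{\bar\beta})\qquad(k\le n),\label{blockM}\\
\tilde\psi_n(\omega,u)&=\prod_{j<N}\tilde\psi_K(F^{jL}\omega,u)+O_\prec(N^{-1/2}).\label{blockpsi}
\end{align}
By Lemma \ref{local}, $M_K$ and $\tilde\psi_K$ are uniformly within $O(n^{-\infty})$ of functions of the first $L-\ell$ coordinates. By (B2), the $N$ corresponding blocks of coordinates are independent, up to an error $O(n^{-\infty})$ in total variation. We may therefore treat the terms of \eqref{blockM}, and the factors of \eqref{blockpsi}, as independent and identically distributed.

\medskip
\noindent\emph{Fact 1. Let $z_n(t)=\exp\bigl(N\,\E(\tilde\psi_K(\cdot,u)-1)\bigr)$. Then $\tilde\psi_n(\omega,t/B_n)-z_n(t)\to0$ for almost every $\omega$.}

\begin{proof}
Choose $r\in(1,2]$ with $r<1/\beta$ and $r\bar\beta\ge3/4$. Since $\tilde\psi_K$ is the characteristic function of a centered variable, Lemma \ref{moments} gives $\tilde\psi_K-1\prec N^{-3/4}$. For $|z|\le1$ we have $|e^{z-1}|\le1$ and $|z-e^{z-1}|\le|z-1|^2$. So the product in \eqref{blockpsi} equals
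\[
\exp\Bigl(\sum_{j<N}\bigl(\tilde\psi_K(F^{jL}\omega,u)-1\bigr)\Bigr)+O_\prec(N^{-1/2}).
\]
By \eqref{rosenthal} for independent variables, the sum differs from its mean by $O_\prec(N^{-1/4})$. Both have nonpositive real part. Hence $\tilde\psi_n-z_n(t)\prec N^{-1/4}$, and the Borel--Cantelli lemma applies.
\end{proof}

\noindent\emph{Fact 2. If $\beta\ge1/2$, then $M_n=o(B_n)$ almost everywhere. If $\beta\le1/2$, then $M_n/\sqrt n\to\cN(0,\sigma_2^2)$ for some $\sigma_2^2\ge0$.}

\begin{proof}
By \eqref{splitM}, Lemma \ref{additive} applies to the sequence $\E M_n$. Its slope is zero, because $M_n\prec n^{\bar\beta}$. Thus $\E M_n=O(n^{\bar\beta-\eta_1+\epsilon})$, and $N\,\E M_K=O(L^{\bar\beta})$. So \eqref{blockM} remains true with $M_K$ replaced by $M_K-\E M_K$, which is centered and $\prec L^{\bar\beta}$.

If $\beta>1/2$, inequality \eqref{rosenthal} gives $M_n\prec N^{1/2}L^\beta=O(n^\beta N^{1/2-\beta})$, and Borel--Cantelli concludes.

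Assume now $\beta\le1/2$, and let $k+k'=n$. Up to $O(\ell)$, the function $M_k$ depends only on the first $\max(k-\ell,0)$ coordinates, by Lemma \ref{local}. Hence (B2) and Lemma \ref{moments} give $\Cov(M_k,M_{k'}\circ F^k)=O(\ell n^{1/2+\epsilon})$. Together with \eqref{splitM}, this yields
\[
\Var M_{k+k'}-\Var M_k-\Var M_{k'}=O(n^{1-\eta_1+\epsilon}).
\]
By Lemma \ref{additive}, $\Var(M_n)/n$ has a limit $\sigma_2^2$. The $N$ centered blocks thus have total variance $(\sigma_2^2+o(1))n$, and the sum of their fourth moments is $O(NL^{2+\epsilon})=o(n^2)$. Lyapunov's theorem gives $M_n/\sqrt n\to\cN(0,\sigma_2^2)$.

By \eqref{rosenthal} with $q=4$, the maximum of the partial sums of these blocks has $L^4$ norm $O(\sqrt n)$. So \eqref{blockM} implies
\[
\mu\Bigl(\max_{k\le n}|M_k|>\sqrt n\,(\ln n)^{1/3}\Bigr)=O\bigl((\ln n)^{-4/3}\bigr).
\]
This is summable along the powers of $2$. Therefore $M_n=O(\sqrt n(\ln n)^{1/3})$ almost everywhere. When $\beta=1/2$ this is $o(B_n)$, since $B_n^2\ge n\ln n$.
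\end{proof}

It remains to find the limit of $z_n(t)$. In the last two cases, Facts 1 and 2 give $\psi_n(\omega,t/B_n)-z_n(t)\to0$ almost everywhere. Integrate over $\omega$ and use the annealed convergence of Section \ref{annealed}. We find that $z_n(t)$ converges to the announced characteristic function. Hence so does $\psi_n(\omega,t/B_n)$, for almost every $\omega$.

In the first case, \eqref{splitV} and Lemma \ref{additive} show that $\E V_n/n$ has a limit $\sigma_1^2$. Take $2<r\le3$ with $r<1/\beta$. By Lemma \ref{moments},
\[
N\,\E(\tilde\psi_K-1)=-\frac{t^2N}{2n}\,\E V_K+O(N^{1-r/2}n^\epsilon)\to-\frac{\sigma_1^2t^2}2 .
\]
So $\tilde\psi_n(\omega,t/\sqrt n)\to e^{-\sigma_1^2t^2/2}$ almost everywhere. By Fact 2, $\E\psi_n=\E(e^{iuM_n}\tilde\psi_n)$ tends to $e^{-(\sigma_1^2+\sigma_2^2)t^2/2}$. With Eagleson's theorem, this proves the annealed statement.

In all three cases, Fubini's theorem shows that for almost every $\omega$ the characteristic functions converge for almost every $t$. Their limit is a characteristic function, so convergence in distribution holds when $x$ is uniform.

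Finally, let $\Theta$ be a probability density that is constant on $k$-cylinders, with $k$ fixed. Lemma \ref{memory} and Borel--Cantelli give $\norm{\cL_\omega^{k+\ell}(\Theta-1)}_{L^1}\to0$ as $n\to\infty$, on a set of full measure that does not depend on $k$ or $\Theta$. The first $k+\ell$ terms of $S_nf$ are $o(B_n)$, so the limit law is the same when $x$ has density $\Theta$. Such densities are dense in $L^1$ among all probability densities. This proves the quenched statements.\qed

\section{The infinite measure case}\label{sec:infinite}

Assume now $a\ge1$, and put $p=1/a$. With $u_k$ given by \eqref{defu}, set
\[
A(t)=\frac{t}{H\,\Gamma(2-p)\sum_{1\le k\le t}u_k}.
\]
This function is regularly varying of index $p$. Let $Z_p$ be the positive variable with Laplace transform $e^{-z^p}$. Thus $Z_1=1$, and $Z_p^{-p}$ has a Mittag-Leffler law.

\begin{thm}\label{DK}
For every $f\in L^1(m)$, we have $S_nf/A(n)\to Z_p^{-p}\int f\dd m$, quenched and annealed.
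\end{thm}

\begin{proof}
The statement does not depend on the scaling of $m$, so assume $m(Y)=1$. By Hopf's ratio ergodic theorem, it suffices to treat $f=1_Y$. By density, we may assume that $x$ is uniform on a $k_0$-cylinder. Fix a typical $\omega$, and let $\mathbf P$ and $\mathbf E$ refer to $x$ only. Let $t_0<t_1<\cdots$ be the times $t\ge k_0$ at which $x_t>1/2$. Put $\phi_j=t_{j+1}-t_j$ and $\cF_j=\sigma(t_0,\dots,t_j)$.

Given $\cF_j$, the point $x_{t_j}$ has a density $\rho_j$ on $(1/2,1]$. By Lemma \ref{distortion}, $\ln\rho_j$ is uniformly Lipschitz. Hence \eqref{phiX} gives
\begin{equation}\label{condtail}
\mathbf P(\phi_j>k\mid\cF_j)=\tfrac12\rho_j(\tfrac12)X_k+O(X_k^2),\qquad X_k=X_k(F^{t_j+1}\omega),
\end{equation}
with $\rho_j(\frac12)\le C$. Set
\[
\Pi_n(k)=\frac1{nu_k}\sum_{j<n}\mathbf P(\phi_j>k\mid\cF_j),\qquad
\Delta_i=\sup_{k\ge i}\Bigl(\Bigl|\frac{X_k}{u_k}-1\Bigr|+\frac{X_k^2}{u_k}\Bigr).
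\]
As $X_k\le1$ and $1/u_k$ grows polynomially, the first part of Corollary \ref{tails} shows that $\E\Delta_i\to0$. Birkhoff's theorem for $T_Y$ and \eqref{condtail} give, almost surely,
\[
\limsup_n\,\sup_{k\ge i}|\Pi_n(k)-\Pi_n(i)|\le C\,\E\Delta_i .
\]
The variables $1_{\phi_j>i}-\mathbf P(\phi_j>i\mid\cF_j)$ are bounded martingale differences, so their averages tend to $0$ almost surely. By Birkhoff's theorem again, $\Pi_n(i)\to m(\phi>i)/u_i$. This ratio tends to $H$ as $i\to\infty$. Therefore, almost surely,
\begin{equation}\label{avtail}
\lim_{i\to\infty}\limsup_n\,\sup_{k\ge i}|\Pi_n(k)-H|=0 .
\end{equation}

Choose $b_n$ with $A(b_n)\sim n$. Fix $z>0$, and put $y=z/b_n$ and $e_j=\mathbf E(e^{-y\phi_j}\mid\cF_j)$. Since $\sum u_k=\infty$, \eqref{avtail} and Karamata's theorem give, almost surely,
\begin{align*}
\sum_{j<n}(1-e_j)&=(1-e^{-y})\sum_{k\ge0}e^{-yk}\sum_{j<n}\mathbf P(\phi_j>k\mid\cF_j)\\
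&\sim nHy\sum_{k\ge1}e^{-yk}u_k\sim\frac n{A(1/y)}\to z^p .
\end{align*}
The terms $1-e_j$ tend to $0$ uniformly, by \eqref{crude} and \eqref{condtail}. So $\prod_{j<n}e_j\to e^{-z^p}$ almost surely.

We now use the principle of conditioning (\cite{Jak}). Stop the martingale $\prod_{j<k}(e^{-y\phi_j}/e_j)$ at the first $k$ for which $\prod_{j\le k}e_j<\frac12e^{-z^p}$. The stopped martingale has mean $1$ and is bounded by $2e^{z^p}$. The probability that it stops before time $n$ tends to $0$. Hence $\mathbf E(e^{-z(t_n-t_0)/b_n})\to e^{-z^p}$, that is, $t_n/b_n\to Z_p$ in distribution.

Up to a bounded error, $S_n1_Y$ is the number of $j$ with $t_j<n$. For $r>0$ we have $b_{\lfloor rA(n)\rfloor}\sim r^{1/p}n$. So, at every continuity point $r$, the probability that $S_n1_Y>rA(n)$ tends to the probability that $r^{1/p}Z_p<1$. This is the announced convergence.
\end{proof}

\appendix
\section{Spectral gap and $L^q$ bounds}\label{app}

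The first lemma is a standard coupling argument; see for instance \cite{KKM}. It requires neither compactness nor countability. All functions are assumed measurable.

\begin{lem}\label{gap}
On a probability space with a bounded distance, let $\cP v=\int J_\iota\cdot v\circ U_\iota\dd\iota$ be an operator that preserves integrals. Assume that the $U_\iota$ are $\vartheta$-Lipschitz with $\vartheta<1$, and that the $\ln J_\iota$ are $K_0$-Lipschitz. Then there is a density $h$, with $\ln h$ bounded and Lipschitz, such that $\cP h=h$ and $\norm{\cP^nv-h\int v}\le Ce^{-n/C}\norm v$.
\end{lem}

\begin{proof}
Let $K=(K_0+1)/(1-\vartheta)$, and let $\mathcal C$ be the set of positive functions whose logarithm is $K$-Lipschitz. On $\mathcal C$, the infimum, the integral and the Lipschitz norm are comparable. If $v\in\mathcal C$, then $\ln\cP v$ is $(K-1)$-Lipschitz. So, for a small fixed $\delta>0$, the operator $\mathcal Qv=\cP v-\delta\int v$ preserves $\mathcal C$.

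If $v,v'\in\mathcal C$ have the same integral, then $\cP^n(v-v')=\mathcal Q^nv-\mathcal Q^nv'$, which has norm at most $C(1-\delta)^n\int v$. Every real Lipschitz function $w$ of mean zero is such a difference, namely $(w+C\norm w)-C\norm w$. Hence $\norm{\cP^nw}\le C(1-\delta)^n\norm w$. The lemma follows with $h=\lim\cP^n1$.
\end{proof}

Let $S$ preserve a probability, with transfer operator $P$, and suppose $Pw=0$. Read backwards, the $w\circ S^j$ are martingale differences, with conditional variances $P(w^2)\circ S^{j+1}$. The Burkholder--Rosenthal inequality (\cite[Theorem 21.1]{Bur}) gives, for $q\ge2$,
\begin{equation}\label{rosenthal}
\Bigl\|\max_{k\le n}\Bigl|\sum_{j<k}w\circ S^j\Bigr|\Bigr\|_q\le C_q\Bigl(n^{1/2}\norm{P(w^2)}_\infty^{1/2}+n^{1/q}\norm w_q\Bigr).
\end{equation}
This includes sums of centered independent identically distributed variables, for which $P(w^2)$ is the variance.

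\begin{proof}[Proof of (B1) and (B2)]
Lemma \ref{gap} applies to $\hat F$, with $h=1$. If $\E v=0$, then $\zeta=\sum_{k\ge1}\hat F^kv$ is bounded by $C\norm v$. Applying \eqref{rosenthal} to $w=v+\zeta-\zeta\circ F$ gives (B1).

If $|v|\le1$ and $v$ depends only on the first $k$ coordinates, then $\|\hat F^kv\|\le C$, because the weights of $\hat F^k$ have uniformly Lipschitz logarithms. Hence $|\hat F^{k+\ell}v-\E v|\le Ce^{-\ell/C}$ everywhere, which is (B2).
\end{proof}

The last lemma is Hyers's classical doubling argument.

\begin{lem}\label{additive}
Let $0\le\delta<1$, and let $(v_n)$ be a real sequence with $|v_{k+k'}-v_k-v_{k'}|\le C(k+k')^\delta$. Then $v_n=n\bar v+O(n^\delta)$ for some real number $\bar v$, called its slope.
\end{lem}

\begin{proof}
We have $|2^{-j-1}v_{2^{j+1}n}-2^{-j}v_{2^jn}|\le C2^{-j(1-\delta)}n^\delta$. So $\bar v_n=\lim_j2^{-j}v_{2^jn}$ exists, and $\bar v_n=v_n+O(n^\delta)$. The hypothesis gives $\bar v_{k+k'}=\bar v_k+\bar v_{k'}$, whence $\bar v_n=n\bar v_1$.
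\end{proof}

\end{document}
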